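\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Splitting along capillary strips and half-cylinders]{Splitting along homologically minimizing capillary strips and half-cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete 3-manifold with nonnegative scalar curvature and mean-convex boundary is flat, with totally geodesic boundary, if it contains a homologically $\theta$-energy-minimizing strip or half-cylinder. A strip occurs only for $\theta=\pi/2$. This removes the topological assumption from a theorem of Hong and Wang, as they expected, and weakens absolute minimality to homological minimality. We also allow different contact angles on different boundary components.
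\end{abstract}
\maketitle

\section{Introduction}

By the theorem of J. Cheeger and D. Gromoll \cite{ChG}, a complete manifold of nonnegative Ricci curvature splits as soon as it contains a line. In dimension three an area-minimizing surface can take over the role of the line, as shown by M. Anderson and L. Rodr\'iguez \cite{AR} and G. Liu \cite{Liu}. If only the scalar curvature is nonnegative, the topology of the surface becomes decisive. D. Fischer-Colbrie and R. Schoen \cite{FCS} showed that a complete orientable stable minimal surface is then a sphere, a plane, a torus or a cylinder. A least-area torus forces the ambient metric to be flat, by M. Cai and G. Galloway \cite{CG}. So does an absolutely area-minimizing cylinder, by O. Chodosh, M. Eichmair and V. Moraru \cite{CEM}. X. Chai and Y. Sun \cite{CS} recently gave a weighted version of the latter result.

In a manifold $M$ with mean-convex boundary, the corresponding objects are the minimizers of the $\theta$-energy, that is, area minus $\cos\theta$ times wetted area. The compact case was studied by L. Ambrozio \cite{Amb} and E. Longa \cite{Lon}. H. Hong and A. Saturnino \cite{HS} proved that a noncompact stable capillary surface is a half-plane, a half-cylinder $\mathbb S^1\times[0,\infty)$ or a strip $[0,1]\times\R$. H. Hong and G. Wang \cite{HW} then showed that $M$ is flat in each of the following cases:
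\begin{itemize}
\item $M$ contains a strip or half-cylinder that is absolutely area-minimizing in the free boundary sense;
\item $M$ contains an absolutely $\theta$-energy-minimizing half-cylinder;
\item $M$ contains an absolutely $\theta$-energy-minimizing strip \emph{whose two boundary lines lie on different components of $\partial M$}.
\end{itemize}
They expected the last condition to be superfluous and left this open. We confirm their expectation, under a weaker minimizing property.

\begin{theorem}\label{main1}
Let $(M,g)$ be a connected, orientable, complete Riemannian 3-manifold with nonnegative scalar curvature and mean-convex boundary, and let $\theta\in(0,\pi)$. Suppose that $\Sigma\subset M$ is a properly embedded, homologically $\theta$-energy-minimizing strip or half-cylinder. Then $M$ is flat and $\partial M$ is totally geodesic. More precisely, up to scaling:
\begin{enumerate}
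\item if $\Sigma$ is a strip, then $\theta=\pi/2$ and the universal cover of $M$ is isometric to $[0,1]\times\R^2$;
\item if $\Sigma$ is a half-cylinder, then a cover of $M$ is isometric to $\mathbb S^1\times\R^2_+$.
\end{enumerate}
\end{theorem}

Homological minimality (Definition \ref{def:min}) follows from each of the absolute properties above, so Theorem \ref{main1} covers all three cases. No incompressibility is assumed, in contrast to the homological version of the cylinder theorem in \cite{CEM}.

The proof allows each component of $\partial M$ to have its own contact angle. We obtain the following classification, of which Theorem \ref{main1} is a special case.

\begin{theorem}\label{main2}
Let $(M,g)$ be as in Theorem \ref{main1}, and let $\theta:\partial M\to(0,\pi)$ be locally constant with $\kappa:=\sup|\cos\theta|<1$. Let $\Sigma$ be a properly embedded, homologically $\theta$-energy-minimizing surface.
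\begin{enumerate}
\item If $\Sigma$ is a strip and $\theta_1,\theta_2$ are the values of $\theta$ on its boundary lines, then $\theta_1+\theta_2=\pi$. For some $a>0$, the universal cover of $M$ is isometric to
\[\{(x,y,z)\in\R^3:0\le y+z\cot\theta_1\le a\}.\]
\item If $\Sigma$ is a half-cylinder and $\theta_0$ is the value of $\theta$ on $\partial\Sigma$, then for some $a>0$ a cover of $M$ is isometric to
\[\{(x,y,z)\in\R\times(\R/a\mathbb Z)\times\R:x+z\cot\theta_0\ge0\}.\]
\end{enumerate}
In both cases $\Sigma$ lifts to $\{z=0\}$.
\end{theorem}

Conversely, $\{z=0\}$ is calibrated by $dx\wedge dy$ in these models. The theorems fail for discs and half-planes: if $X$ is a hemisphere or half of a paraboloid, then $\{0\}\times X$ is calibrated in $\R\times X$. They also fail under local hypotheses. In a Euclidean wedge of opening $|\pi-2\theta|$ with rounded edge, the strips across the wedge far from the edge minimize the $\theta$-energy in a uniform neighborhood.

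The proofs in \cite{CEM,HW} construct minimizing surfaces next to $\Sigma$. They must then exclude that these surfaces close up far away, and they do so by comparing two such caps. The comparison relies on absolute minimality. It breaks down for a capillary strip, because a long cap may have bounded energy.

We do not try to control the topology of the nearby surface. Instead we study the region $\Omega$ between it and $\Sigma$. This region has mean-convex faces and known dihedral angles, and it is very thin near one place. We cut it transversally by minimizing surfaces, in the spirit of the comparison theorems of M. Gromov \cite{Gro} and C. Li \cite{Li} for prisms and of J. Zhu's work \cite{Zhu} on open manifolds. If a cut joins $\Sigma$ to the opposite face, the Gauss--Bonnet theorem leaves no room for curvature in $\Omega$.

The main new point is that small cuts must join these two faces. This follows from Proposition \ref{prop:fill}, which says that a surface of small area cannot cut across $\Sigma$ in $M$. Its proof uses the second variation of area as a function of wetted area, an idea of M. Eichmair and T. Koerber \cite{EK} that was also used by S. He and C. Li \cite{HL}. For obtuse $\theta$, the contributions of $\Sigma$ and of $\partial M$ to the wetted area have opposite signs, and they may cancel for the usual constant test function. Lemma \ref{lem:arc} provides test functions for which they do not. No bound on the geometry at infinity is needed.

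Section \ref{sec:stab} contains three lemmas on stable surfaces. Section \ref{sec:min} treats minimizing surfaces and proves Proposition \ref{prop:fill}. The theorems are proved in Section \ref{sec:proof}.

\section{Stability of surfaces}\label{sec:stab}

Let $N$ be an orientable Riemannian 3-manifold with smooth boundary. We write $R$ for its scalar curvature and $H$ for the outward mean curvature of $\partial N$. The \emph{interface} of a set $U\subset N$ of locally finite perimeter is the closure of the part of its reduced boundary in the interior of $N$, and $P(U)$ is the area of the interface. On $\partial N$, the symbol $1_U$ denotes the trace, and $U$ \emph{wets} the points where $1_U=1$. For a smooth function $\vartheta:\partial N\to(0,\pi)$ put
\[E_\vartheta(U)=P(U)-\int_{\partial N}\cos\vartheta\;1_U .\]
We call $U$ a \emph{minimizer} if no compactly supported modification decreases $E_\vartheta$.

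A smooth critical interface $D$ is minimal and meets $\partial N$ at the angle $\vartheta$, measured inside $U$. Let $K$ be its Gauss curvature, $A$ its second fundamental form and $k$ the geodesic curvature of $\partial D$. Let $\nu$ and $\bar\nu$ be the outward conormals of $D$ and of the wet region. The second variation for the normal speed $\phi$ is
\begin{equation}\label{eq:S}
S_D(\phi)=Q_D(\phi)-\frac12\int_D(R+|A|^2)\phi^2-\int_{\partial D}\frac{H-\partial_{\bar\nu}\vartheta}{\sin\vartheta}\,\phi^2,
\end{equation}
where
\[Q_D(\phi)=\int_D\big(|\nabla\phi|^2+K\phi^2\big)+\int_{\partial D}k\phi^2 .\]
This is the usual formula (see \cite[Section 2.2]{HW}), rewritten with the Gauss equation. The term $\partial_{\bar\nu}\vartheta$ comes from differentiating $\cos\vartheta$ along the motion of $\partial D$. Note that $Q_D\ge S_D$ if $R\ge0$ and $H\ge|\nabla\vartheta|$, and that $Q_D(1)=2\pi\chi(D)$ if $D$ is compact.

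\subsection{Noncompact surfaces}
The first lemma is an intrinsic form of results in \cite{GL,HS}. Its proof uses the conformal change of \cite{FC}.

\begin{lemma}\label{lem:noncompact}
Let $(D,g)$ be a complete, connected, noncompact surface, possibly with boundary, such that $Q_D\ge0$ on $C_c^\infty(D)$. Then $D$ has infinite area. If $D$ is a strip or a half-cylinder, then $K=0$ and $k=0$.
\end{lemma}

\begin{proof}
Solving the mixed problem on an exhaustion, as in \cite[Theorem 1]{FCS}, gives $u>0$ with $-\Delta u+Ku=0$ in $D$ and $\partial_\nu u+ku=0$ on $\partial D$. The metric $\tilde g=u^2g$ has geodesic boundary and curvature $\tilde K=|\tilde\nabla\log u|^2$. We pass to the double, on which $\tilde g$ is $C^2$ and $u$ is locally Lipschitz.

Let $c$ be a minimizing unit speed $\tilde g$-geodesic defined on $[0,T)$, and let $p=(\log u\circ c)'$. The second variation of length gives $\int p^2\zeta^2\le\int\zeta'^2$ whenever $\zeta$ vanishes at both ends. For $0<r_1<r_2<T/2$, take $\zeta=\sqrt r$ on $[r_1,r_2]$, interpolated linearly to zero on $[0,r_1]$ and on $[r_2,2r_2]$. Since $|p|\le rp^2+\frac1{4r}$, we get
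\begin{equation}\label{eq:hardy}
\big|\log u(c(r_2))-\log u(c(r_1))\big|\le2+\tfrac12\log(r_2/r_1).
\end{equation}
If $T<\infty$, the same holds with $r$ measured from the other end.

If $\tilde g$ were incomplete, some such geodesic with $T<\infty$ would leave every compact set. Along it $u^{-1}\le C(T-r)^{-1/2}$, so its $g$-length would be finite, which is impossible. Hence $\tilde g$ is complete. If $D$ is a strip or a half-cylinder, its double is a cylinder. The Cohn-Vossen inequality then gives $\tilde K=0$, so $u$ is constant and $K=k=0$.

To estimate the area, fix a unit $\tilde g$-ball and a point $q$ at a large distance $T$ from its center. Move each point of the ball outside the cut locus of $q$ a distance $r\in[1,T/3]$ towards $q$. This map is injective, and its Jacobian is at least $1/2$ because $\tilde K\ge0$. By \eqref{eq:hardy}, $u^2\le Cr$ on its image. The images for $r=3,6,9,\dots$ are disjoint, so the $g$-area is at least $C^{-1}\log T$. Now let $T\to\infty$.
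\end{proof}

\subsection{Compact surfaces}
The next lemma detects the length of a boundary arc, even when the rest of the boundary is much longer and is counted with the opposite sign.

\begin{lemma}\label{lem:arc}
Let $D$ be a compact, connected, orientable surface with $Q_D\ge0$, and let $b\subset\partial D$ be an arc. Let $\sigma$ be a bounded function on $\partial D$ with $\sigma=1$ on $b$ and $\sigma\ge-\kappa'$ everywhere, where $0\le\kappa'<1$. Then there is a Lipschitz function $\phi$ with
\[\int_{\partial D}\sigma\phi=|b|,\qquad Q_D(\phi)\le C(1-\kappa')^{-2},\]
where $C$ is a universal constant.
\end{lemma}

\begin{proof}
Since $Q_D(1)\ge0$, the surface is an annulus or a disc. For an annulus, $1$ lies in the kernel of $Q_D$. So $K=k=0$, and $D$ is the product of a circle and an interval. Multiply the tent function of height one over $b$ by $(1-t/|b|)_+$, where $t$ is the distance to the circle containing $b$. The product $\phi$ satisfies $Q_D(\phi)\le5$ and $\int\sigma\phi\ge(1-\kappa')|b|/2$, so a multiple of it works.

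Let $D$ be a disc. Map it, minus the endpoints of $b$, conformally onto $\{(\xi,\eta)\in\R\times[0,\pi]\}$, with $b$ going to $\{\eta=0\}$. Write the metric as $v^{-2}(d\xi^2+d\eta^2)$ and set
\[V(\xi)=\Big(\frac1\pi\int_0^\pi v^2\,d\eta\Big)^{1/2},\qquad f=\frac vV .\]
Near the endpoints of $b$, the functions $e^{\pm(\xi+i\eta)}$ are smooth isothermal coordinates on $D$. Hence $f$ is Lipschitz on $D$, $f-1=O(e^{-|\xi|})$, and $\log v$ has bounded Euclidean gradient. We have $K\,dA=\Delta\log v\,d\xi\,d\eta$ and $k\,ds=-\partial_\nu\log v\,d\xi$. Integrating by parts in the Euclidean metric gives
\[Q_D(f)-Q_D(1)=\int|\nabla f|^2-\int\nabla(f^2)\cdot\nabla(\log f+\log V)=-\int|\nabla f|^2 .\]
The term with $\log V$ vanishes because $\int_0^\pi f^2\,d\eta$ does not depend on $\xi$. Thus $Q_D(f)\le2\pi$ and $\int|\nabla f|^2\le2\pi$. On both boundary lines $f\,ds=d\xi/V$. Therefore, with $L=\int d\xi/V$,
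\[L':=\int_{\partial D}\sigma f\ge(1-\kappa')L .\]

Next consider the Lipschitz function $\phi_1=(1-f)\cos(\eta/2)$. It vanishes on $\partial D\setminus b$, so $\int\sigma\phi_1=|b|-L$. Moreover,
\[Q_D(\phi_1)+Q_D\big((1-f)\sin(\eta/2)\big)=Q_D(1-f)+\frac14\int(1-f)^2\,d\xi\,d\eta .\]
Here $Q_D(1-f)\le2Q_D(1)+2Q_D(f)\le8\pi$. Since $f$ takes the value $1$ on each vertical segment, the last integral is at most $\pi^2\int|\nabla f|^2$. As $Q_D\ge0$, it follows that $Q_D(\phi_1)\le C$. The function $\phi=\phi_1+(L/L')f$ has the required properties.
\end{proof}

We also need the local splitting along an annulus, due to Ambrozio \cite{Amb} and Longa \cite{Lon}. We repeat their argument because our angle is not constant.

\begin{lemma}\label{lem:annulus}
Assume that $R\ge0$ and $H\ge c|\nabla\vartheta|$ for some $c>1$. Let $D$ be a compact component of the smooth interface of a minimizer $U$, with $\partial D\ne\emptyset$ and $\chi(D)\le0$. Then near $D$ the metric is flat, $\partial N$ is totally geodesic, and $\vartheta$ is locally constant. Moreover, $D=D_0$ is a leaf of a foliation by parallel, totally geodesic annuli $D_t$, and moving $D$ to $D_t$ does not change the energy. If $D$ is critical and $U$ minimizes only among larger sets, the same holds for $t\ge0$.
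\end{lemma}

\begin{proof}
In either case $S_D\ge0$, since $S_D(|\phi|)=S_D(\phi)$. By \eqref{eq:S}, $S_D(1)\le0$. Hence $\chi(D)=0$ and $S_D(\phi)=\int|\nabla\phi|^2$. The implicit function theorem gives a foliation by surfaces $D_t$ with contact angle $\vartheta$, constant mean curvature $h(t)$ and normal speed $u>0$. With $n$ the unit normal,
\[h'=-\Delta u-(\Ric(n,n)+|A|^2)u,\qquad \frac{\partial_\nu u}u=\frac{H-\partial_{\bar\nu}\vartheta}{\sin\vartheta}+h\cot\vartheta-k .\]
Divide the first equation by $u$ and integrate. By the Gauss equation and the Gauss--Bonnet theorem,
\[h'\int_{D_t}\frac1u=-\int_{D_t}\Big(|\nabla\log u|^2+\frac{R+|A|^2+h^2}2\Big)-\int_{\partial D_t}\Big(\frac{H-\partial_{\bar\nu}\vartheta}{\sin\vartheta}+h\cot\vartheta\Big).\]
So $h'\le C|h|$, and therefore $t\,h(t)\le0$. The derivative of the energy is $h\int u$, so minimality forces $h\equiv0$.

Consequently $u$ is constant on each leaf, and $A$, $R$, $H$ and $\nabla\vartheta$ vanish. The two equations then give $K=k=0$. Thus $n$ is parallel and $N$ is flat. The normal $\sin\vartheta\,\nu-\cos\vartheta\,n$ of $\partial N$ is parallel along $\partial D_t$. Together with $H=0$, this shows that $\partial N$ is totally geodesic.
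\end{proof}

\section{Energy-minimizing surfaces}\label{sec:min}

From now on $M$ and $\theta$ are as in Theorem \ref{main2}. A surface $\Sigma$ is properly embedded if it is a closed subset of $M$ with $\Sigma\cap\partial M=\partial\Sigma$.

\subsection{Definition and first consequences}
For an integral 3-current $T$, let $\partial^sT$ be the part of $\partial T$ on $\partial M$, and let $\partial^iT=\partial T-\partial^sT$.

\begin{definition}\label{def:min}
An oriented, properly embedded surface $\Sigma$ is \emph{homologically $\theta$-energy-minimizing} if
\[|\Sigma'|\le\mathbf M\big(\llbracket\Sigma'\rrbracket+\partial^iT\big)-\partial^sT(\cos\theta\,dA_{\partial M})\]
for all compact domains $\Sigma'\subset\Sigma$ and all compactly supported integral 3-currents $T$.
\end{definition}

By the usual approximation of codimension one currents, it suffices to test smooth embedded competitors. So this is \cite[Definition 3.2]{HW} with $\partial^sM=\partial M$. The absolute properties of \cite{HW} admit more competitors and therefore imply it.

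Let $\Sigma$ be a strip or a half-cylinder with this property. As in \cite{CEM,HW}, we replace $M$ by the cover corresponding to the image of $\pi_1(\Sigma)$. The lift of $\Sigma$ is still minimizing, because projecting a current does not increase its mass and preserves its signed wetted area. Now $H_1(M,\Sigma)=0$. Hence $\Sigma$ divides $M$ into two closed parts $M_\pm$, with $\llbracket\Sigma\rrbracket=\partial^i\llbracket M_-\rrbracket$, and by excision $H_1(M_\pm,\Sigma)=0$.

The set $M_-$ is a minimizer of $E_\theta$. By Lemma \ref{lem:noncompact}, $\Sigma$ is isometric to $\R\times[0,a]$ or to $[0,\infty)\times\R/a\mathbb Z$, with coordinates $(x,y)$. The dihedral angle of $M_+$ along $\partial\Sigma$ is $\pi-\theta$. Define $\psi=0$ on $\Sigma$ and $\psi=\theta$ on $M_+\cap\partial M$. Taking $T=\pm\llbracket V\rrbracket$ in Definition \ref{def:min} gives
\begin{equation}\label{eq:cal}
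\Big|\int_{\partial M_+}\cos\psi\;1_V\Big|\le P(V)\qquad\text{for all bounded }V\subset M_+,
\end{equation}
where the perimeter is taken in the interior of $M_+$.

\subsection{Existence and regularity}
A set $U\subset N$ is a \emph{$\Lambda$-minimizer} if $E_\vartheta(U)\le E_\vartheta(U')+\Lambda|U\triangle U'|$ for all modifications $U'$ in small balls. We use the following facts, due to J. Taylor \cite{Tay} and to G. De Philippis and F. Maggi; see \cite[Theorems 1.10, 2.9 and 3.1]{DM1} and \cite{DM2}.
\begin{itemize}
\item In dimension three, the interface of a $\Lambda$-minimizer is a properly embedded $C^{1,\alpha}$ surface that meets $\partial N$ at the angle $\vartheta$.
\item A sequence of $\Lambda$-minimizers with smoothly converging angle functions subconverges to a $\Lambda$-minimizer. The interfaces converge locally in $C^1$ with multiplicity one. Limits of minimizers are minimizers.
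\end{itemize}
If the mean curvature is prescribed by smooth functions, Schauder theory improves $C^1$ to $C^\infty$.

We will minimize energies that depend nonlinearly on the wetted area. Let $N$ be complete and let $P(U_0)<\infty$. Let $\sigma_0,\sigma_1$ be smooth bounded functions on $\partial N$, and let $\Phi$ be a smooth convex function with $\sup|\Phi'(t)\sigma_0+\sigma_1|<1$. For sets $U$ with $U\triangle U_0$ bounded, put
\[w_i(U)=\int_{\partial N}\sigma_i(1_U-1_{U_0}),\qquad\cF(U)=P(U)-\Phi(w_0(U))-w_1(U).\]

\begin{lemma}\label{lem:exist}
Suppose that $w_0$ is bounded on $\{\cF\le\cF(U_0)\}$. Then there are sets $U_j$ in this sublevel set such that $w_0(U_j)\to\bar w$ and $U_j\to U$ locally smoothly. The limit $U$ is a minimizer of $E_\vartheta$ for $\cos\vartheta=\Phi'(\bar w)\sigma_0+\sigma_1$, and its interface $D$ satisfies
\begin{equation}\label{eq:nonlocal}
S_D(\phi)\ge\Phi''(\bar w)\Big(\int_{\partial D}\frac{\sigma_0\,\phi}{\sin\vartheta}\Big)^2\qquad\text{for all }\phi\in C_c^\infty(D).
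\end{equation}
\end{lemma}

\begin{proof}
Replacing $\Phi$ by one of its tangent lines can only increase $\cF$. The resulting functional is a capillary energy plus a constant, so it is lower semicontinuous. Using the tangent line at the limit of $w_0$ along a minimizing sequence, we see that $\cF$ attains its minimum among sets equal to $U_0$ outside a given compact set.

Let $U_j$ be such minima for an exhaustion of $N$. By the same convexity, $U_j$ minimizes the capillary energy with coefficient $\Phi'(w_0(U_j))\sigma_0+\sigma_1$. So a subsequence converges smoothly. The second variation of $\cF$ at $U_j$ is nonnegative, and in the limit this is \eqref{eq:nonlocal}.
\end{proof}

The proof also works under an $L^1_{\rm loc}$-closed constraint, provided the $U_j$ remain $\Lambda$-minimizers with uniform $\Lambda$. The conclusions then hold for the variations that the constraint allows.

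\subsection{Rounding edges}
To avoid regularity questions at corners, we smooth them out. The idea goes back to Gromov \cite{Gro}; see also \cite{BW}.

\begin{lemma}\label{lem:round}
Let $\Omega$ be a complete 3-manifold bounded by smooth mean-convex faces, which meet in pairs along disjoint edges. Let $\psi$ be constant on each face. Assume that the dihedral angle along each edge is $\pi-\gamma$, where $\gamma\in(0,\pi)$ is the jump of $\psi$. Given $\rho\in(0,1)$, one can remove an arbitrarily thin collar of the edges to obtain a smooth domain $\Omega'$, and extend $\psi$ smoothly to $\partial\Omega'$, so that:
\begin{enumerate}
\item $H\ge(1-\rho)|\nabla\psi|$ on $\partial\Omega'$, and on the new boundary $\psi$ lies strictly between its values on the adjacent faces;
\item the volume of $\Omega\setminus\Omega'$ and the area of its boundary are at most $\rho$;
\item on each compact set, $\Omega'$ is Lipschitz with constants independent of $\rho$.
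\end{enumerate}
One may also round only some of the edges.
\end{lemma}

\begin{proof}
Near an edge let $f_1,f_2$ be the signed distances to the two extended faces, negative in $\Omega$. Fix a smooth even function $m$ with $m(s)=|s|$ for $|s|\ge1$, such that $m''$ is positive and nonincreasing on $[0,1)$. Let $e>0$ be a function of a coordinate along the edge. By a partition of unity, we can make $e$ and its first two derivatives smaller than any given positive continuous function. Below, $o(1)$ refers to this choice and $C$ is locally bounded. Put
\[s=\frac{f_2-f_1}{2e},\qquad\tau=\frac{1+m'(s)}2,\qquad f=\frac{f_1+f_2}2+e\,m(s),\]
and let $\Omega'=\{f\le0\}$. Then $f=\max(f_1,f_2)$ where $|s|\ge1$, and (ii) and (iii) are clear. We compute
\begin{align*}
df&=(1-\tau)df_1+\tau\,df_2+(m-sm')de,\\
\nabla^2f&=(1-\tau)\nabla^2f_1+\tau\nabla^2f_2+(m-sm')\nabla^2e+e\,m''\,ds\otimes ds .
\end{align*}

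Consider a point of $\{f=0\}$ with $0\le s<1$; the case $s\le0$ is symmetric. By the monotonicity of $m''$, the quantities $1-\tau$, $m-s$ and $m-sm'$ lie in $[0,2m'']$. Hence the point is at distance $e(m-s)\le2em''$ from the second face, and the unit normal differs from $\nabla f_2$ by at most $Cm''$. That face is mean convex, so the first three terms of $\nabla^2f$ have tangential trace at least $-Cm''$.

Let $\nu_1,\nu_2$ be Euclidean unit vectors at angle $\gamma$. Let $\ell(\tau)$ be the length of $(1-\tau)\nu_1+\tau\nu_2$ and $\Psi(\tau)$ its angle with $\nu_1$, so that $\Psi'=\ell^{-2}\sin\gamma$. Extend $\psi$ by adding $\pm\Psi(\tau)$ to its value on the first face. We have $|\nabla f|=\ell+o(1)$, and the tangential gradient of $s$ satisfies $e|\nabla^Ts|=\frac{\sin\gamma}{2\ell}+o(1)$. The last term of $\nabla^2f$ is therefore of order $m''/e$ and dominates the error. We conclude that
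\[H\ge(1-o(1))\,\frac{\sin\gamma}{2\ell^2}\,m''|\nabla^Ts|=(1-o(1))|\nabla\psi| .\qedhere\]
\end{proof}

By (iii), the constants in the local isoperimetric, Poincar\'e, trace and De Giorgi--Nash inequalities on $\Omega'$ do not depend on $\rho$.

\subsection{Small surfaces do not cut across $\Sigma$}
Choose a vector field that is tangent to $\partial M$ and points into $M_+$ along $\Sigma$. For small $t_0$, its flow identifies $(\Sigma\cap\{|x|\le5\})\times[0,t_0]$ with a compact set $B\subset M_+$, with coordinates $(x,y,t)$.

\begin{proposition}\label{prop:fill}
There is $\eps_0>0$, depending on $M$, $\Sigma$ and $B$, with the following property. If $U_0\subset M_+$ has $P(U_0)\le\eps_0$ and wets only a finite area of $\Sigma\cap\{x>0\}$, then $|U_0\cap B|<\frac12|B|$. For a strip, the same holds with $\{x<0\}$ in place of $\{x>0\}$.
\end{proposition}

\begin{proof}
Suppose that $P(U_0)\le\eps$, that the wet area in $\Sigma\cap\{x>0\}$ is finite, and that $|U_0\cap B|\ge\frac12|B|$. We derive a contradiction for small $\eps$. The constants $C$ do not depend on $\eps$ or $U_0$.

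\vskip.15cm\noindent\textbf{Step 1: a minimization problem.}
Let $N$ be a rounding of $M_+$ with $\rho\le\eps$, made within distance $\min\{1,a/6\}$ of $\partial\Sigma$. By the relative isoperimetric inequality, $U_0$ fills almost all of $B$. So we may replace $U_0$ by $U_0\cap N$ and work in $N$. For $U\triangle U_0$ bounded, let $w(U)=\int_{\partial N}\cos\psi\,(1_U-1_{U_0})$. Applying \eqref{eq:cal} to $U\setminus U_0$ and to $U_0\setminus U$ gives
\begin{equation}\label{eq:w}
|w(U)|\le P(U)+P(U_0)+4\rho\le P(U)+5\eps .
\end{equation}

Extend $x$ to a neighborhood of $\Sigma$, and define $\beta=\beta_1(x)\beta_2(\psi)$ on $\partial N$. Here $\beta_1,\beta_2$ are fixed smooth functions with values in $[0,1]$, such that $\beta_1=0$ for $x\le1$, $\beta_1=1$ for $x\ge2$, $\beta_2(0)=1$, and $\beta_2=0$ on $[\inf\theta,\pi]$. Then $\int\beta1_{U_0}<\infty$, and $|\nabla\beta|\le C|\nabla\psi|$ outside
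\[B'=B\cap\{|x|\le4,\ t\le t_0/2\}.\]
Let $\mu\in(0,1/4]$ be a small constant independent of $\eps$, to be fixed below. Choose $\delta\in(0,\mu)$ with $\delta\int\beta1_{U_0}\le\eps$. We minimize
\[\cF(U)=P(U)-\mu\sqrt{\eps^2+w(U)^2}+\delta\int_{\partial N}\beta1_U\]
subject to $|U\cap B|\ge\frac12|B|$. Since $\cF(U_0)\le2\eps$, inequality \eqref{eq:w} shows that every competitor with $\cF(U)\le\cF(U_0)$ satisfies
\begin{equation}\label{eq:apriori}
P(U)\le5\eps,\qquad|w(U)|\le10\eps,\qquad\delta\int\beta1_U\le5\eps .
\end{equation}
In particular $|B\setminus U|\le C\eps^{3/2}$, so the constraint does not affect small modifications. Lemma \ref{lem:exist} yields a set $U$ with these bounds on $P(U)$, $\int\beta1_U$ and $|B\setminus U|$. For $\Phi(t)=\mu\sqrt{\eps^2+t^2}$, it satisfies \eqref{eq:nonlocal} with
\[\cos\vartheta=\Phi'(\bar w)\cos\psi-\delta\beta,\qquad|\cos\vartheta|\le2\mu,\qquad\Phi''(\bar w)\ge\frac{\mu}{C\eps}.\]

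We fix $\mu$ so small that the following three conditions hold.
\begin{itemize}
\item $|\nabla\vartheta|\le\frac12|\nabla\psi|\le H$ outside $B'$.
\item $\kappa':=\kappa/\sqrt{1-4\mu^2}<1$.
\item In small balls centered in $B'$, the wetting energy of a set is at most half of its perimeter. This is possible by the uniform trace inequality.
\end{itemize}
The last condition gives the standard density estimates at points of the interface in $B'$, with uniform constants. Since $|B\setminus U|\le C\eps^{3/2}$, the interface avoids $B'$, and $U\supset B'\cap N$. Thus $Q_D\ge S_D\ge0$ on each component $D$ of the interface. By Lemma \ref{lem:noncompact}, all components are compact. Each has at most two boundary curves, since $\chi(D)\ge0$.

\vskip.15cm\noindent\textbf{Step 2: the contact curves are short.}
On $\Sigma\cap\partial N\cap\{x\ge2\}$ the angle $\vartheta$ has a constant value $\vartheta_0$. The function $\sigma=\sin\vartheta_0\cos\psi/\sin\vartheta$ equals $1$ there, and $\sigma\ge-\kappa'$ on all of $\partial N$. Let $b_1,\dots,b_l$ be arcs in this part of $\Sigma$, lying on the boundaries of distinct components. Let $\phi_i$ be given by Lemma \ref{lem:arc}, and insert $\phi=\sum|b_i|\phi_i$ in \eqref{eq:nonlocal}. We obtain $(\sum|b_i|^2)^2\le C\eps\sum|b_i|^2$, that is,
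\begin{equation}\label{eq:short}
\sum|b_i|^2\le C\eps .
\end{equation}

Let $Y=\Sigma\cap\{x\ge3,\ a/3\le y\le2a/3\}$. For small $\eps$, \eqref{eq:short} shows that a contact curve meeting $Y$ cannot reach the rounded part of $\partial N$. So it is a closed curve in $\Sigma$ of length at most $C\sqrt\eps$. Applying \eqref{eq:short} to halves of these curves, we see that their squared lengths have sum at most $C\eps$. As $\Sigma$ is flat, they bound a locally finite family of small discs in $\Sigma$, of total area at most $C\eps$.

Any two points of $Y$ outside these discs can be joined without crossing a contact curve: follow a path in $Y$ and go around the maximal discs. Since $Y\cap\{x<4\}$ is wet, all of $Y$ outside the discs is wet. This set has infinite area, which contradicts $\int\beta1_U<\infty$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We keep the notation of Section \ref{sec:min}. For $b>0$ define the flat model
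\[\cM_b=\{0\le z\le b,\ -z\cot\theta_1\le y\le a+z\cot\theta_2\}\subset\R^3\]
if $\Sigma$ is a strip, and
\[\cM_b=\{0\le z\le b,\ x\ge-z\cot\theta_0\}\subset\R\times(\R/a\mathbb Z)\times\R\]
if $\Sigma$ is a half-cylinder. In the first case we require the face $\{z=b\}$ to have positive width.

\begin{proposition}\label{prop:collar}
For some $b>0$, the model $\cM_b$ embeds isometrically as a closed subset of $M_+$, with $\{z=0\}$ mapped to $\Sigma$, and meeting $\partial M$ exactly along its lateral faces.
\end{proposition}

The proof occupies Sections \ref{sub:slab}--\ref{sub:half}. We fix a smooth function $G$ with $G(0)=0$, $1<G'<2$ and $G''<0$.

\subsection{A thin slab over $\Sigma$}\label{sub:slab}
We choose $B$ so thin that the following holds: if $F\supset M_-$ is a minimizer of $E_\theta$ whose interface contains $\Sigma$, then $F$ agrees with $M_-$ near $B$. This is possible, since otherwise a sequence of such minimizers would violate multiplicity one convergence. Let $\eps_0$ be given by Proposition \ref{prop:fill}.

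Let $\omega\ge0$ be a smooth function with compact support in the interior of $M$, positive somewhere on $\Sigma$, and vanishing on $M_+\setminus B$. Put $v(F)=\int_{F\cap M_+}\omega$. For $F\triangle M_-$ bounded, let $\mathcal E(F)\ge0$ be the difference between the $\theta$-energies of $F$ and $M_-$. Given small $0<s\le v_1$, minimize
\[\mathcal E(F)+s|v(F)-v_1|\]
among sets equal to $M_-$ outside a large compact set. By submodularity, $\mathcal E(F\cup M_-)\le\mathcal E(F)$, so we can choose the minimum to contain $M_-$. It is a $\Lambda$-minimizer with $\Lambda=s\sup\omega$. Comparison with $M_-$ gives $\mathcal E\le v_1^2$ and $v\le2v_1$. Exhausting $M$, we obtain a limit $F^s$. There are two cases.
\begin{enumerate}[(a)]
\item If $v(F^s)<v_1$ for some $s$, let $F=F^s$. Small modifications of $F$ do not decrease $E_\theta-s\int_F\omega$, so the interface of $F$ has mean curvature $s\omega$.
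\item Otherwise, let $F$ be a limit of $F^s$ as $s\to0$. It is a minimizer with $v(F)\ge v_1$.
\end{enumerate}
In both cases the interface of $F$ is smooth and mean convex, with contact angle $\theta$. Since $\mathcal E\ge0$, no compactly supported modification of $F$ decreases its energy by more than $v_1^2$.

The interface of $F$ is disjoint from $\Sigma$. Indeed, otherwise it would contain $\Sigma$, by the strong maximum principle and the Hopf lemma. In case (a) this contradicts the minimality of $\Sigma$ as a surface, and in case (b) it contradicts the choice of $B$.

As $v_1\to0$, any limit of the sets $F$ is a minimizer containing $M_-$ with $v=0$. Its interface contains a piece of $\Sigma$ and hence all of $\Sigma$, so it agrees with $M_-$ near $B$. Therefore $F\cap B=\{0\le t\le f(x,y)\}$, where $f>0$ and $f\to0$ in $C^1$.

Let $\Omega$ be the component of $\overline F\cap M_+$ that contains $\Sigma$. Its faces are the \emph{bottom} $\Sigma$, the \emph{walls} in $\partial M$, and the \emph{top}, which lies in the interface of $F$ and may be disconnected. All faces are mean convex. We put
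\[\psi=0\ \text{ on the bottom},\qquad\psi=\theta\ \text{ on the walls},\qquad\psi=\pi\ \text{ on the top}.\]
The dihedral angles are $\pi-\theta$ at the bottom and $\theta$ at the top, so Lemma \ref{lem:round} applies. Adding a bounded set $V\subset\Omega$ to $M_-$, or removing it from $F$, shows that
\begin{equation}\label{eq:cal2}
\Big|\int_{\partial\Omega}\cos\psi\;1_V\Big|\le P(V)+v_1^2,
\end{equation}
with the perimeter taken in the interior of $\Omega$.

Let $W=\Omega\cap B\cap\{x=0\}$. For a strip this is a thin quadrilateral across $\Omega$. For a half-cylinder it is a thin annular wall. We fix $v_1$ so small that
\begin{equation}\label{eq:thin}
|\Omega\cap B|<\tfrac14|B|,\qquad|W|+v_1^2<\tfrac1{10}(1-\kappa)\eps_0 .
\end{equation}
We will show that $\Omega$ is isometric to some $\cM_b$.

\subsection{Small cuts join the bottom to the top}
Let $\Omega'$ be a rounding of $\Omega$ with $\rho<\frac1{10}(1-\kappa)\eps_0$.

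If $\Sigma$ is a strip, let $\hat\Omega$ be the universal cover of $\Omega'$, and fix one lift of $\Omega'\cap B$. The corresponding lift of $W$ separates $\hat\Omega$. Let $U_-$ be the side on which $x<0$ near $W$. If $\Sigma$ is a half-cylinder, we leave the two edges of $W$ unrounded and put $\hat\Omega=\Omega'$ and $U_-=\emptyset$.

\begin{lemma}\label{lem:join}
Let $U\subset\hat\Omega$ have a smooth interface of area less than $\eps_0/2$, and let $1_U-1_{U_-}$ be integrable on $\partial\hat\Omega$. In the half-cylinder case, assume also that $U$ contains a neighborhood of $W$. Then some component of the interface meets both $\{\psi=0\}$ and $\{\psi=\pi\}$.
\end{lemma}

\begin{proof}
Suppose not, and let $Z$ be the union of the components that miss $\{\psi=\pi\}$. Then $Z$ contains all contact curves in $\{\psi=0\}$. The space $N_0=\Omega'\cup\overline{M_+\setminus\Omega}$ is obtained from $M_+$ by removing thin collars of curves in $\partial M_+$. So $H_1(N_0,\Sigma\cap N_0)=0$.

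Since $Z$ misses the top, its projection is a relative cycle mod 2 in $(N_0,\partial N_0)$, of mass less than $\eps_0/2$. In $\Sigma\cap N_0$ its boundary bounds a set $\Gamma$, namely the mod 2 sum of $\{x<0\}$ and the projection of the trace of $U\triangle U_-$. Thus $\Gamma$ differs from $\{x<0\}$ by a set of finite area. Every loop in $N_0$ is homologous to a loop in $\Sigma\cap N_0$, so it has even intersection number with the cycle. Hence the cycle is the interface of a set $U_0\subset N_0$ whose trace on $\Sigma\cap N_0$ is $\Gamma$. As a subset of $M_+$, it has $P(U_0)\le\eps_0/2+\rho\le\eps_0$. Proposition \ref{prop:fill} gives $|U_0\cap B|<\frac12|B|$.

For a strip, the same proposition applies to $M_+\setminus U_0$ and the end $\{x<0\}$. It gives $|B\setminus U_0|<\frac12|B|$, a contradiction. For a half-cylinder, $U_0$ contains a neighborhood of $\partial\Sigma$, and the connected set $W\cup\overline{B\setminus\Omega}$ is disjoint from $Z$. So $U_0\supset B\setminus\Omega$, which contradicts \eqref{eq:thin}.
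\end{proof}

\subsection{The strip case}
We claim that $\Omega$ is flat and that its faces are totally geodesic. Suppose that this fails.

\vskip.15cm\noindent\textbf{Step 1: making the inequalities strict.}
We follow the deformation method of J. Kazdan \cite{Kaz}. For small $\tau>0$ there are a metric $g_\tau$, a function $r$ on $\Omega$ and a function $h$ on $\partial\Omega$ with the following properties. The quantities $g_\tau-g$, $r$ and $h$ are $O(\tau)$ and are supported in a fixed compact set away from the edges. Moreover, for some $c_0>0$,
\[R_{g_\tau}\ge r,\qquad H_{g_\tau}\ge h,\qquad\int_\Omega r+2\int_{\partial\Omega}h\ge c_0\tau .\]
Indeed, if $R$ or $H$ is positive somewhere, take $g_\tau=g$ and let $r,h$ be cut-offs of $\tau R,\tau H$. If $R=H=0$, take $g_\tau=g+\tau q$, $r=R_{g_\tau}$ and $h=H_{g_\tau}$. The derivative of $\int r+2\int h$ at $\tau=0$ is then
\[-\int_\Omega\langle\Ric,q\rangle-\int_{\partial\Omega}\langle A_{\partial\Omega},q\rangle,\]
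which is positive for a suitable symmetric tensor $q$.

Take the rounding $\Omega'$ away from this compact set. Fix a compactly supported function $\zeta\ge0$ that equals $1$ on this set and on $\Omega\cap B$. On $(\Omega',g_\tau)$ we solve
\[-8\Delta\varphi=\alpha\zeta-r,\qquad4\partial_{\bar n}\varphi=\alpha\zeta-h,\qquad\alpha=\frac{\int r+2\int_\partial h}{\int\zeta+2\int_\partial\zeta},\]
where $\bar n$ is the outward normal. Note that $\alpha$ is comparable to $\tau$.

There is a solution with $|\varphi|\le C\tau$, where $C$ is independent of $\rho$ and $\tau$. To see this, solve on a connected exhaustion with zero Neumann data on the artificial boundary; the choice of $\alpha$ is the compatibility condition. Normalize $\varphi$ to have mean zero on a fixed connected neighborhood of $\operatorname{spt}\zeta$. The Poincar\'e, trace and De Giorgi--Nash inequalities give $|\varphi|\le C\tau$ near $\operatorname{spt}\zeta$. The maximum principle extends this bound to the rest of the domain, and we pass to the limit.

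Let $u=1+\varphi$. Since $|r\varphi|,|h\varphi|\le C\tau^2\zeta$, for small $\tau$ we have
\[-8\Delta u+R_{g_\tau}u\ge\tfrac\alpha2\zeta,\qquad4\partial_{\bar n}u+H_{g_\tau}u\ge\tfrac\alpha2\zeta+(1-\rho)|\nabla\psi|\,u .\]
Fix such a $\tau$, small enough that $\hat g=u^4g_\tau$ satisfies $\frac12g\le\hat g\le2g$. Lift $\hat g$ to $\hat\Omega$, and let $\cC_i$ be the part $\{|x|\le i\}$ of the chosen lift of $\Omega'\cap B$. With respect to $\hat g$,
\begin{equation}\label{eq:strict}
\hat R\ge c\,1_{\cC_2},\qquad\hat H\ge(1-\rho)|\nabla\psi|+2c\,1_{\cC_2},
\end{equation}
where $c>0$ does not depend on $\rho$.

\vskip.15cm\noindent\textbf{Step 2: cutting the slab.}
Let $\beta:\hat\Omega\to[-1,1]$ be a smooth function of $x$ on $\cC_1$, with the sign of $x$. Outside $\cC_1$ let it equal $-1$ on $U_-$ and $+1$ on the complement. Apply Lemma \ref{lem:exist} on $(\hat\Omega,\hat g)$ to
\[\cF(U)=P(U)+\delta\,G\Big(\int_{\partial\hat\Omega}\beta\,(1_U-1_{U_-})\Big).\]
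The argument of $G$ is nonnegative, so $\cF(U)\le\cF(U_-)$ bounds both terms. We obtain a set $U$ with $\cos\vartheta=-\delta G'(\bar w)\beta$. Its interface has $g$-area at most $4|W|<\eps_0/2$, and $1_U-1_{U_-}$ is integrable on the boundary.

Fix $\delta>0$, independently of $\rho$, so small that $|\nabla\vartheta|\le c\,1_{\cC_1}$. By Lemma \ref{lem:noncompact}, all components of the interface are compact. By Lemma \ref{lem:join}, one of them, $D$, meets both $\{\psi=0\}$ and $\{\psi=\pi\}$. Taking $\phi=1$ on $D$ in \eqref{eq:nonlocal} and using \eqref{eq:strict}, we find
\begin{equation}\label{eq:GB}
2\pi\chi(D)\ge\frac c2|D\cap\cC_2|+\int_{\partial D}\frac{(1-\rho)|\nabla\psi|+c\,1_{\cC_2}}{\sin\vartheta}+\delta|G''(\bar w)|\Big(\int_{\partial D}\frac\beta{\sin\vartheta}\Big)^2 .
\end{equation}
If $D$ meets $\cC_1$, the first term on the right is positive. If not, $\beta$ is a nonzero constant on $D$ and the last term is positive. Hence $D$ is a disc. Its boundary is a single closed curve passing through $\psi=0$ and $\psi=\pi$, so $\int_{\partial D}|\nabla\psi|\ge2\pi$.

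If $\partial D$ misses $\cC_1$, then $\sin\vartheta\le\sqrt{1-\delta^2}$ on $\partial D$, and \eqref{eq:GB} gives $1-\rho\le\sqrt{1-\delta^2}$. If $\partial D$ meets $\cC_1$, then it either leaves $\cC_2$ or joins the bottom to the top within $\cC_2$. So its length in $\cC_2$ is at least some $\ell_0>0$ independent of $\rho$, and \eqref{eq:GB} gives $c\ell_0\le2\pi\rho$. Both conclusions are false for small $\rho$. This proves the claim.

\vskip.15cm\noindent\textbf{Step 3: identifying the slab.}
Now $\Omega$ is complete, flat and locally convex. So its universal cover is a convex polyhedral region in $\R^3$. One of its faces is a strip, so it contains a line and has the form $\R\times\Pi$, with $\Pi$ a convex polygonal region. In the lift of $\Omega\cap B$, the two walls adjacent to the bottom are also adjacent to a common top face. Thus $\Pi$ is a quadrilateral with angles $\pi-\theta_1,\pi-\theta_2,\theta_2,\theta_1$, and $\R\times\Pi=\cM_b$ for some $b$. It contains only one lift of $\Sigma$, so the covering is trivial. This proves Proposition \ref{prop:collar} for strips.

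\subsection{The half-cylinder case}\label{sub:half}
Here the cuts have to be tilted, so as to be parallel to $W$ in the model. Let $\lambda=\cos\theta_0$, and fix the rounding $\Omega'$ with $1-\rho>|\lambda|$. Attach a short collar $U_0$ to $\Omega'$ beyond $W$, extending the metric, the bottom and the top smoothly. Call the result $N$, and extend $\psi$ by constants. The angle $\vartheta$ defined by $\cos\vartheta=\lambda\cos\psi$ satisfies
\begin{equation}\label{eq:tilt}
|\nabla\vartheta|\le|\lambda||\nabla\psi|,\qquad H\ge(1-\rho)|\nabla\psi|\qquad\text{on }\partial N\cap\Omega' .
\end{equation}
We consider only sets $U\supset U_0$.

This constraint causes no difficulty. The interface $W$ of $U_0$ has contact angle $\vartheta$. Its mean curvature with respect to the normal $n$ pointing into $\Omega$ is nonpositive. Extend $n$ to a vector field $X$ on $U_0$ with $|X|\le1$ and $\langle X,\bar n\rangle=-\cos\vartheta$ on $\partial N$. The divergence theorem gives $E_\vartheta(U\cup U_0)\le E_\vartheta(U)+C|U_0\setminus U|$ for modifications near $W$. So constrained minimizers are $\Lambda$-minimizers. Their interfaces are minimal away from $W$ and are weak supersolutions everywhere. By the strong maximum principle, each component either is disjoint from $W$ or equals $W$, and in the latter case $W$ is minimal. The same is true if $\vartheta$ is changed away from $W$.

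Let $\beta:N\to[0,1]$ be smooth, equal to $0$ near $U_0$, and equal to $1$ outside the compact set $\cC=\Omega\cap B$ in $\Omega'$. For small $\delta>0$ we minimize
\[\cF(U)=P(U)-\lambda\int_{\partial N}\cos\psi\,(1_U-1_{U_0})+\delta\,G\Big(\int_{\partial N}\beta1_U\Big).\]
By \eqref{eq:cal2}, the first integral is at most $P(U)+|W|+v_1^2+2\rho$ in absolute value. So by \eqref{eq:thin}, $\cF(U)\le\cF(U_0)=|W|$ implies
\[(1-|\lambda|)P(U)+\delta\int\beta1_U\le2|W|+v_1^2+2\rho<\tfrac12(1-\kappa)\eps_0 .\]
Lemma \ref{lem:exist} gives a set $U_\delta$ with these bounds, and with contact angle $\vartheta_\delta$ determined by $\cos\vartheta_\delta=\lambda\cos\psi-\delta G'(\bar w)\beta$. Some component $D_\delta$ of its interface meets both $\{\psi=0\}$ and $\{\psi=\pi\}$: either $W$ is a component, or Lemma \ref{lem:join} applies. The bottom is a whole component of $\partial N$, so $\partial D_\delta$ is disconnected.

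The surface $D_\delta$ meets $\cC$. Otherwise $\beta=1$ on it, and for small $\delta$ we have $|\nabla\vartheta_\delta|\le(|\lambda|+C\delta)|\nabla\psi|\le H$ along its boundary. By Lemma \ref{lem:noncompact} it is then compact. Hence $S_{D_\delta}(1)\le2\pi\chi(D_\delta)\le0$, whereas the right side of \eqref{eq:nonlocal} is positive for $\phi=1$.

As $\delta\to0$, a subsequence of $U_\delta$ converges to a constrained minimizer of $E_\vartheta$ with finite perimeter. By \eqref{eq:tilt} and Lemma \ref{lem:noncompact}, the components of its interface are compact. So $D_\delta$ converges to one of them, $D$, which has $\chi(D)\le0$ and meets both the bottom and the top. Lemma \ref{lem:annulus} applies to $D$. In particular $H=0$ near $\partial D$, and so $\nabla\psi=0$ there. Thus $D$ is a flat, totally geodesic annulus joining the top to a closed geodesic $\{x=c\}$ of $\Sigma$.

Let $I\subset[0,\infty)$ be the set of those $c$ that arise in this way from a component of the interface of some constrained minimizer. By Lemma \ref{lem:annulus}, $I$ is relatively open. The annuli for nearby $c$ are parallel, and they meet the bottom and the top at the supplementary angles $\theta_0$ and $\pi-\theta_0$. So they are mutually isometric along each interval of $I$. By compactness of minimizers, these intervals are also closed. Hence $I=[0,\infty)$, and the annulus for $c=0$ is $W$.

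The annuli therefore define a local isometry from some $\cM_b$ to $\Omega'$ that maps faces to faces. By completeness it is a covering. It covers the bottom once, so it is an isometry. In particular there were no edges to round, and $\Omega=\Omega'$. This completes the proof of Proposition \ref{prop:collar}.

\subsection{Conclusion}
\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Suppose that $\cM_b$ is embedded as in Proposition \ref{prop:collar}. We first show that each level $\Sigma_t=\{z=t\}$, $t\le b$, is homologically $\theta$-energy-minimizing. Let $\zeta:\R\to[0,1]$ be a cut-off function equal to $1$ on $[-1,1]$, and let $V_L=\{z\le t\,\zeta(x/L)\}\subset\cM_b$. The field $\partial_z$ has outward normal component $-\cos\theta$ on the lateral faces. So the divergence theorem gives
\[\mathcal E(M_-\cup V_L)=\int_{\{z=t\zeta(x/L)\}}\big(1-\langle n,\partial_z\rangle\big)=O(1/L).\]
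Given a compactly supported current $T$, the interface of $M_-\cup V_L$ agrees with $\Sigma_t$ near $\operatorname{spt}T$ for large $L$. Applying Definition \ref{def:min} for $\Sigma$ to $T+\llbracket V_L\rrbracket$ and letting $L\to\infty$ gives the inequality for $\Sigma_t$.

Let $b_*$ be the supremum of the $b$ for which such an embedding exists. These embeddings extend one another. Suppose that $b_*<\infty$. By completeness they extend continuously to $z=b_*$. The extension is proper, because $\Sigma$ is properly embedded and every point of the model lies within a bounded distance of the bottom.

As $t\uparrow b_*$, the minimizers $M_-\cup\cM_t$ converge to a minimizer. Its interface is the image of $\{z=b_*\}$, and it is a smooth, properly embedded surface. In particular, in the strip case the width of $\Sigma_t$ does not tend to zero. The convergence is smooth with multiplicity one, so $\{z=b_*\}$ is embedded isometrically. Thus $\cM_{b_*}$ is embedded as in Proposition \ref{prop:collar}. Its top $\Sigma_{b_*}$ is minimizing and satisfies $H_1(M,\Sigma_{b_*})=0$. Applying Proposition \ref{prop:collar} to this surface extends the embedding beyond $b_*$, a contradiction.

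Hence $b_*=\infty$. The union of the $\cM_b$ is complete and is open in $M_+$, so it is all of $M_+$. Reversing the orientation of $\Sigma$ and replacing $\theta$ by $\pi-\theta$ gives the corresponding description of $M_-$.

For a half-cylinder this proves Theorem \ref{main2}(ii). For a strip, the width $a+z(\cot\theta_1+\cot\theta_2)$ is positive for every $z\in\R$. So $\cot\theta_1+\cot\theta_2=0$, that is, $\theta_1+\theta_2=\pi$. This proves Theorem \ref{main2}(i). If $\theta$ is constant it forces $\theta=\pi/2$, and Theorem \ref{main1} follows.
\end{proof}

\end{document}
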